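\documentclass{amsart}
\usepackage{amssymb, amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem*{thm*}{Theorem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\DB}{{\mathcal D\mathcal B}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}

\title{The exact range of the torsion theorem for Deligne-Beilinson cycle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $d,$ we determine all bidegrees in which the Deligne-Beilinson cycle map for Lichtenbaum cohomology, with or without compact supports, is an isomorphism on torsion for every complex variety of dimension at most $d.$ The answer is the same for smooth varieties. In a larger range, we express the torsion of Lichtenbaum cohomology in terms of the mixed Hodge structure. This range is also exact: in every other bidegree there are homeomorphic varieties with the same mixed Hodge structures and different torsion. We also prove integral Abel-Jacobi and Lefschetz theorems for $H^m_{(c),L}(X,\Z(1))$ for all $X$ and all $m.$
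\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety. Rosenschon and Srinivas \cite{RS} showed that, for $m\leq 2n,$ the Lichtenbaum cohomology $H_L^m(X,\Z(n))$ has the same torsion as the Deligne-Beilinson cohomology $H_\DB^m(X,\Z(n)).$ For an arbitrary complex variety, Kohrita \cite{Ko} constructed cycle maps
$$H_{(c),L}^m(X,\Z(n))\xrightarrow{\ cl_{(c),L}^\DB\ } H_{(c),\DB}^m(X,\Z(n))\longrightarrow H_{(c),B}^m(X,\Z(n)),$$
with and without compact supports. The composite is the Betti cycle map $cl^B_{(c),L}.$ On its kernel $H^m_{(c),L,hom}(X,\Z(n)),$ the first arrow restricts to the Abel-Jacobi map $AJ_{(c),L}^{m,n}$ with values in
$$J_{(c)}^{m,n}(X):=H_{(c),B}^{m-1}(X,\C)/(F^n+H_{(c),B}^{m-1}(X,\Z(n))).$$
He proved that $cl_{(c),L}^\DB$ is always surjective on torsion. He also proved that it is bijective on torsion if $m\leq 2n$ in the case of compact supports, and if $m\leq n$ or $n>\dim X$ in the case without supports \cite[Theorem 6.5]{Ko}.

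This article finds the exact range of that theorem, and the exact range in which any Hodge-theoretic description of the torsion is possible. Throughout, $d\geq1$ and $n\geq 0.$

\begin{thm*}[{Theorem~\ref{thm: range}; cf. \cite[Theorem 6.5]{Ko}}]\leavevmode
\begin{enumerate}
\item $cl_{c,L}^\DB$ is an isomorphism on torsion for all $X$ of dimension at most $d$ if and only if
$$m\leq 2n,\quad\text{or}\quad n\geq d,\quad\text{or}\quad m>2d+1,\quad\text{or}\quad (m,n)\in\{(1,0),(3,1)\}.$$
\item $cl_{L}^\DB$ is an isomorphism on torsion for all $X$ of dimension at most $d$ if and only if
$$m\leq n,\quad\text{or}\quad n> d,\quad\text{or}\quad m>2d+1,\quad\text{or}\quad (m,n)\in\{(1,0),(2,1),(2d+1,d)\}.$$
\end{enumerate}
In every other bidegree, the kernel contains $\Q/\Z$ for some smooth quasi-projective variety of dimension $d.$
\end{thm*}

Some of these failures arise only because Deligne-Beilinson cohomology ignores the weight filtration. To separate them from the others, let
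$$Hdg_{(c)}^{k,n}(X)\subset\Phi_{(c)}^{k,n}(X)\subset H^k_{(c),B}(X,\Z(n))$$
be the preimages of $F^n\cap W_{2n}$ and of $F^n.$ We call $(k,n)$ {\bf exceptional in dimension $d$} if
\begin{equation}\label{exceptional}
2\leq n\leq d\quad\text{and}\quad
\begin{cases} n\leq k<n+d & \text{(without supports),}\\ 2n\leq k<n+d & \text{(with compact supports).}\end{cases}
\end{equation}

\begin{thm*}[Theorem~\ref{thm: Hodge}]\leavevmode
\begin{enumerate}
\item If $(m-1,n)$ is not exceptional in dimension $d,$ then for every $X$ of dimension at most $d,$
$$H_{(c),L}^m(X,\Z(n))_{tor}\cong H^{m-1}_{(c),B}(X,\Q/\Z(n))\big/\big(Hdg_{(c)}^{m-1,n}(X)\otimes\Q/\Z\big).$$
\item If $(m-1,n)$ is exceptional in dimension $d,$ there are varieties $X$ and $X'$ of dimension $d$ and a homeomorphism between them that induces an isomorphism of mixed Hodge structures on $H^*_{(c),B},$ such that the torsion subgroups of $H_{(c),L}^m(X,\Z(n))$ and $H_{(c),L}^m(X',\Z(n))$ are not isomorphic. Their coranks can be made to differ by an arbitrarily large amount.
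\end{enumerate}
\end{thm*}

Thus, in the exceptional bidegrees, no invariant of the mixed Hodge structures can replace Deligne-Beilinson cohomology in the torsion theorem. For $(m,n)=(3,2),$ we obtain two biholomorphic smooth affine surfaces with torsion subgroups $(\Q/\Z)^3$ and $(\Q/\Z)^4.$

The case $n=1$ of part (1) comes from an extension of Kohrita's Abel-Jacobi and Lefschetz theorems, which concern $H^2_{c,L}(X,\Z(1)),$ to all degrees and to both kinds of supports.

\begin{thm*}[{Theorem~\ref{thm: weight one}; cf. \cite[Theorem 5.5]{Ko}, \cite[Theorem 7.8]{Ar}}]
Let $X$ and $m$ be arbitrary. Put $H_R:=H^{m-1}_{(c),B}(X,R(1))$ modulo torsion, and let $N$ be the largest substructure of $H^{m-1}_{(c),B}(X,\Q)$ of type $\{(0,0),(0,1),(1,0),(1,1)\}.$ There is an exact sequence
$$0\longrightarrow \frac{N_\C+H_\Q}{F^1N_\C+H_\Z}\longrightarrow H^m_{(c),L}(X,\Z(1))\longrightarrow Hdg^{m,1}_{(c)}(X)\longrightarrow 0,$$
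and $AJ_{(c),L}^{m,1}$ is the natural map from the first term to $H_\C/(F^1+H_\Z).$
\end{thm*}

We deduce that, for $m\geq 1,$ the Abel-Jacobi map is bijective on all varieties of dimension at most $d$ only for $(m,n)=(1,1),(2,1)$ and in bidegrees where its source and target always vanish (Corollary~\ref{cor: AJ}).

Let us indicate what we take from earlier work. The passage from torsion to Hodge classes by Bockstein sequences is the method of \cite{RS} and \cite{Ko}. With rational coefficients, the Hodge theory of weight one is essentially Deligne's conjecture on $1$-motives, proved up to isogeny in \cite{BRS}, \cite{Ra} and \cite{BK}. For projective varieties, weights zero and one are also studied in \cite{BPS}. We give a direct argument, which is integral and identifies Kohrita's Abel-Jacobi map.

Hodge classes that do not come from motivic cohomology were found by Jannsen \cite[Corollary 9.11]{Ja} and Bloch \cite[Appendix A]{Ja}. De Jeu and Lewis \cite{dJL} found them on smooth varieties for all $n<k<2n$ with $n\leq d.$ Two of our three basic pairs $(X,X')$ are obtained by moving the points in the examples of Jannsen and Bloch. The third is modelled on Mennicke symbols and treats the diagonal $k=n,$ which \cite{dJL} leaves open. Its member $X'$ violates the form of Beilinson's Hodge conjecture considered in \cite{AS} and \cite{Ch}. In all three cases we need more than a non-motivic class on $X',$ namely a partner $X$ with the same Hodge structures on which every Hodge class is motivic.

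The theorems are unconditional. They do not settle the corresponding questions for the narrower classes of smooth projective varieties or of varieties over $\overline\Q$ (Remark~\ref{rem: limits}).

The paper is organized as follows. Section~\ref{section: prelim} relates the torsion to Hodge classes. Sections~\ref{section: weight one} and~\ref{section: top} prove that Hodge classes are motivic outside the exceptional range, and Section~\ref{section: twins} constructs the pairs $(X,X').$ The two torsion theorems are proved in Section~\ref{section: torsion}. In Section~\ref{section: AJ} we return to Abel-Jacobi maps.

\vspace{12pt}
\emph{Convention.}
Unless another base field is named, schemes are separated and of finite type over $\C.$ Lichtenbaum cohomology is the eh hypercohomology of the motivic complex $\Z(n),$ as in \cite{Ko}. A statement with the subscript $(c)$ is asserted both with and without compact supports. Tate twists do not change the numbering of $F$ and $W.$ Mixed Hodge structures are graded polarizable.

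\section{Preliminaries: cycle maps and motives}\label{section: prelim}

In \cite{Ko}, the cycle maps are obtained by eh sheafification from morphisms $\Z(n)\to DB(n)\to B(n)$ in the derived category of \'etale sheaves on $Sm/\C.$ We use the following properties.
\begin{itemize}
\item[(K1)] There is a distinguished triangle $DB(n)\to B(n)\to DR^{<n},$ and the eh hypercohomology of $DR^{<n}$ is $H^*_{(c),B}(X,\C)/F^n.$ Hence $H^k_{(c),\DB}(X,\Z(n))\to H^k_{(c),B}(X,\Z(n))$ has kernel $J^{k,n}_{(c)}(X)$ and image $\Phi^{k,n}_{(c)}(X)$ \cite[Propositions 2.3, 3.6 and 4.2]{Ko}.
\item[(K2)] For $a\geq1,$ both morphisms become isomorphisms after $\otimes^{\mathbb L}\Z/a,$ and all three complexes become the constant sheaf $\Z/a(n)$ \cite[Proposition 2.3 and Lemma 6.1]{Ko}.
\item[(K3)] On smooth schemes, the cycle maps extend Bloch's cycle maps for higher Chow groups \cite[Theorem 5.3]{Ko}.
\end{itemize}

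If $\dim X\leq d,$ the Hodge types $(p,q)$ of $H^k_{(c),B}(X,\Q)$ satisfy
\begin{equation}\label{types}
\max\{0,k-d\}\leq p,q\leq\min\{k,d\}.
\end{equation}
Moreover, $p+q\leq k$ with compact supports, and $p+q\geq k$ for smooth $X$ without supports. This is \cite[Th\'eor\`eme 8.2.4]{De}, combined with the exact sequence of a compactification.

\begin{lemma}\label{lem: trivial}
Let $\dim X\leq d.$ The group $\Phi_{(c)}^{k,n}(X)$ is the torsion subgroup of $H^k_{(c),B}(X,\Z(n))$ if $n>\min\{k,d\}$ or $k>2d.$ With compact supports, this also holds if $k<2n.$
\end{lemma}

\begin{proof}
A non-zero rational class in $F^n$ gives a non-zero element of $F^n\cap\overline{F^n}$ in some $gr^W_w.$ So a type $(p,q)$ with $p,q\geq n$ occurs, which the bounds above exclude.
\end{proof}

Let $DM$ be Voevodsky's category of geometric motives over $\C$ with rational coefficients. It contains the motives $M(X)$ and $M^c(X)$ of all schemes. These satisfy the K\"unneth formula and fit into the abstract blow-up, localization and Gysin triangles (\cite{Vo}, \cite{MVW}). Put $H^{k,n}(M):=\Hom_{DM}(M,\Q(n)[k]).$

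The Betti realization \cite{Ay} lifts to a tensor triangulated functor with values in the derived category of mixed Hodge structures (\cite{Hu}, \cite{Tu}). It yields mixed Hodge structures $H^k(M),$ equal to $H^k_{(c),B}(X,\Q)$ for $M=M^{(c)}(X),$ and natural maps
$$\rho:H^{k,n}(M)\longrightarrow\Hom_{MHS}(\Q(-n),H^k(M)).$$
We write $\delta^{k,n}(M)$ for the dimension of the cokernel of $\rho.$ It is additive in $M,$ and
\begin{equation}\label{shift}
\delta^{k+b,n+a}(M(a)[b])=\delta^{k,n}(M).
\end{equation}
For $M=M^{(c)}(X)$ and negative $n,$ the source and the target of $\rho$ vanish.

\begin{lemma}\label{lem: realization}
We have $H^k_{(c),L}(X,\Z(n))\otimes\Q=H^{k,n}(M^{(c)}(X))$ and $cl^B_{(c),L}\otimes\Q=\rho.$
\end{lemma}

\begin{proof}
On smooth schemes, eh and \'etale motivic cohomology agree \cite{Ge}, and they agree rationally with motivic cohomology \cite[Lecture 14]{MVW}. The first equality extends to all schemes by the blow-up and localization sequences.

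The Betti realization exists with integral coefficients, and its unit of adjunction is a morphism $\Z(n)\to B(n)$ that induces $\rho.$ We compare it with Kohrita's morphism. By (K2), the morphisms $\Z(n)\otimes^{\mathbb L}\Z/a\to B(n)\otimes^{\mathbb L}\Z/a$ form a group $\Z/a,$ and they are distinguished by their values on the class of a point of $\PP^n.$ Hence our two morphisms agree modulo every $a.$ The difference of the induced maps therefore takes values in $\bigcap_a aH^k_{(c),B}(X,\Z(n)).$ This is zero because Betti cohomology is finitely generated.
\end{proof}

Let $A^{k,n}_{(c)}(X)$ be the image of $cl^B_{(c),L}$ in degree $k.$ By the lemma, it is contained in $Hdg^{k,n}_{(c)}(X),$ and the quotient has rank $\delta^{k,n}(M^{(c)}(X)).$

\begin{prop}[{cf. \cite[Proposition 5.1]{RS}, \cite[Theorem 6.5]{Ko}}]\label{prop: Bockstein}
Put $k=m-1,$ $H=H^k_{(c),B}(X,\Z(n)),$ $A=A^{k,n}_{(c)}(X)$ and $\Phi=\Phi^{k,n}_{(c)}(X).$ Then $H/A$ is torsion-free, and
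$$H^m_{(c),L}(X,\Z(n))_{tor}\cong H^k_{(c),B}(X,\Q/\Z(n))/(A\otimes\Q/\Z)\cong (H/A)\otimes\Q/\Z\ \oplus\ H^m_{(c),B}(X,\Z(n))_{tor}.$$
On torsion subgroups, $cl^\DB_{(c),L}$ and $AJ^{m,n}_{(c),L}$ are surjective with kernel $(\Phi/A)\otimes\Q/\Z.$
\end{prop}

\begin{proof}
We drop $(c)$ and $X$ from the notation. For $?=L,\DB,B,$ property (K2) gives compatible exact sequences
\begin{equation}\label{Bockstein}
0\longrightarrow H^j_?(\Z(n))\otimes\Q/\Z\longrightarrow H^j_B(\Q/\Z(n))\longrightarrow H^{j+1}_?(\Z(n))_{tor}\longrightarrow0,
\end{equation}
and similar ones modulo $a.$ They show that $cl^B$ is surjective on torsion and injective modulo $a.$ If $x\in H$ satisfies $ax=cl^B(y),$ then $y=az$ for some $z.$ So $x-cl^B(z)$ is torsion, and $x\in A.$ Thus $H/A$ is torsion-free. So is $H/\Phi,$ by definition. It follows that
$$A\otimes\Q/\Z\subset\Phi\otimes\Q/\Z\subset H\otimes\Q/\Z\subset H^k_B(\Q/\Z(n)).$$
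By (K1), the first three groups are the images of the left-hand terms of (\ref{Bockstein}) for $j=k$ and $?=L,\DB,B.$ This proves the assertions about $H^m_L$ and $cl^\DB$; the direct sum decomposition exists because $(H/A)\otimes\Q/\Z$ is divisible. The assertion about $AJ$ follows because $H^m_{L,hom}$ is the preimage of $J^{m,n}$ under $cl^\DB.$
\end{proof}

\section{Abel-Jacobi and Lefschetz theorems in all degrees}\label{section: weight one}

Let $H$ be a rational mixed Hodge structure whose types satisfy $p,q\geq0.$ Its largest substructure $N(H)$ of type $\{(0,0),(0,1),(1,0),(1,1)\}$ is the preimage in $W_2H$ of the span of the Hodge classes of $gr_2^WH.$ The functor $N$ is exact, because $W$ is exact and polarizable pure Hodge structures are semisimple. The functor $H\mapsto H_\C/F^1$ is also exact.

If $Y$ is smooth, then $N(H^j_B(Y,\Q))$ is the whole group for $j\leq1,$ is of type $(1,1)$ for $j=2,$ and is zero for $j\geq3.$

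\begin{lemma}\label{lem: smooth}
For smooth $Y,$ the map $cl^\DB_L\otimes\Q$ on $H^j_L(Y,\Z(1))\otimes\Q$ is bijective for $j\leq1.$ For $j=2,$ it is injective, and its image is the preimage of $N(H^2_B(Y,\Q))(1).$ For $j\geq3,$ its source is zero.
\end{lemma}

\begin{proof}
The source is $\mathcal O(Y)^*\otimes\Q$ for $j=1,$ $\mathrm{Pic}(Y)\otimes\Q$ for $j=2,$ and zero otherwise. In degrees $j\leq1$ the claim is \cite[Proposition 2.12]{EV}.

For $j=2,$ choose a smooth compactification $\bar Y$ with normal crossing boundary. The classical Abel-Jacobi and Lefschetz theorems give $\mathrm{Pic}(\bar Y)\cong H^2_\DB(\bar Y,\Z(1)).$ On both sides, the kernel of the restriction to $Y$ is generated by the classes of the boundary components. So our map is injective, and its image is that of $H^2_\DB(\bar Y,\Q(1)).$ This image contains $J^{2,1}(Y)\otimes\Q,$ because $H^1_B(\bar Y,\C)/F^1=H^1_B(Y,\C)/F^1.$ It maps onto $N(H^2_B(Y,\Q))(1),$ because $W_2H^2_B(Y,\Q)$ is a quotient of $H^2_B(\bar Y,\Q).$
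\end{proof}

\begin{thm}\label{thm: weight one}
Let $X$ be any scheme and $m$ any integer. Put $H_R=H^{m-1}_{(c),B}(X,R(1))$ modulo torsion and $N=N(H^{m-1}_{(c),B}(X,\Q)).$
\begin{enumerate}
\item The image of $cl^B_{(c),L}$ on $H^m_{(c),L}(X,\Z(1))$ is $Hdg^{m,1}_{(c)}(X).$
\item There is an isomorphism $H^m_{(c),L,hom}(X,\Z(1))\cong(N_\C+H_\Q)/(F^1N_\C+H_\Z)$ under which $AJ^{m,1}_{(c),L}$ is the natural map to $H_\C/(F^1+H_\Z).$ In particular, $AJ^{m,1}_{(c),L}$ is bijective for $m\leq2.$
\end{enumerate}
\end{thm}

\begin{proof}
We work in the derived $\infty$-category of presheaves of abelian groups on $Sm/\C.$ Let $\mathsf L,\mathsf E,\mathsf B,\mathsf D$ be the presheaves of derived eh sections of $\Z(1),DB(1),B(1),DR^{<1},$ and let $\mathsf C$ be the cone of $\mathsf L\to\mathsf B.$ The cycle map $\mathsf L\to\mathsf E$ induces a morphism $\mathsf C\to\mathsf D$ compatible with the maps from $\mathsf B.$ By (K1) and (K2), we have $\mathsf D=\mathsf D_\Q$ and $\mathsf C=\mathsf C_\Q.$

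\emph{Step 1: a description of $\mathsf C.$} For a complex $\mathsf K$ and a subpresheaf $P\subset H^2(\mathsf K),$ let $\tau_P\mathsf K\subset\tau_{\leq2}\mathsf K$ be the subcomplex that keeps, in degree $2,$ the cocycles with class in $P.$ The cone of $\tau_P\mathsf K\to\mathsf K$ has cohomology in degrees $\geq2,$ equal to $H^2(\mathsf K)/P$ in degree $2.$ Hence, if $\mathsf K'$ has no cohomology above degree $2,$ a morphism $\mathsf K'\to\mathsf K$ that sends $H^2(\mathsf K')$ into $P$ factors uniquely through $\tau_P\mathsf K.$

Put $\mathsf B':=\tau_{N(H^2)}\mathsf B_\Q$ and $\mathsf D':=\tau_{\leq1}\mathsf D.$ Since $N(H^2)\subset F^1$ on smooth schemes, $\mathsf B'\to\mathsf D$ factors through $\mathsf D'.$ The long exact sequence shows that the fibre of $\mathsf B'\to\mathsf D'$ is $\tau_P\mathsf E_\Q,$ where $P$ is the preimage of $N(H^2).$ By Lemma~\ref{lem: smooth}, the cycle map identifies $\mathsf L_\Q$ with this fibre. So $\mathsf C$ is the homotopy pushout of $\mathsf B_\Q\leftarrow\mathsf B'\to\mathsf D',$ and we have a distinguished triangle
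\begin{equation}\label{pushout}
\mathsf B'\longrightarrow\mathsf B_\Q\oplus\mathsf D'\longrightarrow\mathsf C\xrightarrow{[+1]}.
\end{equation}
The morphism $\mathsf C\to\mathsf D$ restricts to the given ones on $\mathsf B_\Q$ and $\mathsf D'.$

\emph{Step 2: evaluation on a hypercover.} Without supports, choose a proper cdh hypercover $X_\bullet\to X$ with smooth terms, and let $\mathbb H^j(\mathsf K)$ be the cohomology of $\mathrm{Tot}\,\mathsf K(X_\bullet).$ With compact supports, choose a compactification $\bar X$ with boundary $Z$ and compatible hypercovers $Z_\bullet\to\bar X_\bullet$ of the same kind, and use the fibre of $\mathrm{Tot}\,\mathsf K(\bar X_\bullet)\to\mathrm{Tot}\,\mathsf K(Z_\bullet).$ By descent, $\mathbb H^j$ of $\mathsf L,\mathsf E,\mathsf B,\mathsf D$ is the corresponding cohomology of $X.$ The functor $\mathbb H^j$ commutes with $\otimes\Q$ on these complexes, as they are bounded below.

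Write $H^j:=\mathbb H^j(\mathsf B_\Q).$ We claim that the natural maps are isomorphisms
\begin{equation}\label{claim}
\mathbb H^j(\mathsf B')\cong N(H^j)\subset H^j,\qquad\mathbb H^j(\mathsf D')\cong N(H^j)_\C/F^1\subset H^j_\C/F^1.
\end{equation}
The descent spectral sequence $E_r^{p,q}\Rightarrow H^{p+q}$ of $\mathsf B_\Q$ is a spectral sequence of mixed Hodge structures \cite[8.3]{De}. Its term $E_1^{p,q}$ is $H^q$ of a smooth scheme. The $E_1$-terms for $\mathsf B',$ $\mathsf D$ and $\mathsf D'$ are $N(E_1),$ $E_{1,\C}/F^1$ and $N(E_1)_\C/F^1.$ By exactness of these functors, the same holds on all later pages. In particular, $\mathbb H^j(\mathsf B')\to H^j$ and $\mathbb H^j(\mathsf D')\to H^j_\C/F^1$ are injective.

Let $G$ be the filtration on $H^j$ with $gr_G^p=E_\infty^{p,j-p}.$ The group $N(E_\infty^{p,q})$ is all of $E_\infty^{p,q}$ for $q\leq1$ and is zero for $q\geq3.$ So the image of $\mathbb H^j(\mathsf B')$ is the preimage of $N(E_\infty^{j-2,2})$ in $G^{j-2}.$ By exactness of $N,$ this preimage is $N(H^j).$ Similarly, the image of $\mathbb H^j(\mathsf D')$ is $G^{j-1}_\C/F^1.$ This equals $N(H^j)_\C/F^1,$ because $N(E_\infty^{j-2,2})$ is of type $(1,1).$ The claim follows.

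\emph{Step 3: conclusion.} By (\ref{pushout}) and (\ref{claim}),
$$\mathbb H^j(\mathsf C)=\big(H^j\oplus N(H^j)_\C/F^1\big)/N(H^j)=\big(H^j+N(H^j)_\C\big)/F^1N(H^j)_\C.$$
The image of $cl^B$ is the kernel of $\mathbb H^m(\mathsf B)\to\mathbb H^m(\mathsf C).$ It consists of the classes that lie in $F^1N(H^m)_\C,$ which proves (1). The homological part is the cokernel of $\mathbb H^{m-1}(\mathsf B)\to\mathbb H^{m-1}(\mathsf C),$ the Jacobian is the cokernel of $\mathbb H^{m-1}(\mathsf B)\to\mathbb H^{m-1}(\mathsf D),$ and $AJ$ is induced by $\mathsf C\to\mathsf D.$ This proves (2), since $N_\C=H_\C$ for $m\leq2$ by (\ref{types}).
\end{proof}

\section{Hodge classes of weight zero and of top degree}\label{section: top}

In the next statement we regard $\rho$ as a map to $W_{2n}H^k(M)(n).$ Unlike the group of Hodge classes, this target is a cohomological functor of $M.$

\begin{prop}\label{prop: top}
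Let $\dim X\leq d$ and $M=M^{(c)}(X).$ For $n\in\Z,$ consider $\rho:H^{k,n}(M)\to W_{2n}H^k(M)(n).$
\begin{enumerate}
\item It is bijective if $n\leq0.$
\item It is surjective if $k=n+d,$ and its source and target vanish if $k>n+d.$
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal P_d$ be the class of motives that satisfy (1) and (2). It is closed under extensions, by the five lemma for (1) and by right exactness in degree $n+d$ for (2). For $e\geq0,$ we have
$$\mathcal P_{d-1}\subset\mathcal P_d,\qquad\mathcal P_{d-1}[1]\subset\mathcal P_d,\qquad\mathcal P_d[-1]\subset\mathcal P_d,\qquad\mathcal P_{d-e}(e)[2e]\subset\mathcal P_d.$$

If $Y$ is smooth, proper and connected of dimension $d,$ then $M(Y)\in\mathcal P_d.$ Indeed, (1) is clear, and $H^{k,n}(M(Y))=CH^n(Y,2n-k)\otimes\Q$ vanishes for $k>n+d.$ If $k\geq n+d$ and $W_{2n}H^k_B(Y,\Q)\neq0,$ then $n+d\leq k\leq2\min\{n,d\}.$ So $k=2n=2d,$ and the group is spanned by the class of a point.

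We now use induction on $d,$ starting from $d=0.$ We may assume that $X$ is reduced. Let $U\subset X$ be a smooth dense open subscheme, and let $\bar U$ be a smooth compactification of $U.$ The triangles
$$M(\bar U)\to M^c(U)\to M^c(\bar U\setminus U)[1],\qquad M^c(X\setminus U)\to M^c(X)\to M^c(U)$$
show that $M^c(X)\in\mathcal P_d.$

A smooth connected $X$ is obtained from a smooth compactification by removing, one at a time, smooth closed subschemes $Z\subset V$ of pure codimension $e\geq1.$ The Gysin triangles $M(Z)(e)[2e-1]\to M(V\setminus Z)\to M(V)$ show that $M(X)\in\mathcal P_d.$ For general $X,$ take a resolution $\tilde X\to X$ that is an isomorphism outside a nowhere dense closed subset $Z$ with nowhere dense preimage $\tilde Z.$ We conclude by the triangle $M(\tilde X)\oplus M(Z)\to M(X)\to M(\tilde Z)[1].$
\end{proof}

\begin{cor}\label{cor: motivic}
If $\dim X\leq d$ and $(k,n)$ is not exceptional in dimension $d,$ then $A^{k,n}_{(c)}(X)=Hdg^{k,n}_{(c)}(X).$ Equivalently, $\delta^{k,n}(M^{(c)}(X))=0.$
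\end{cor}

\begin{proof}
The two assertions are equivalent by Proposition~\ref{prop: Bockstein}. The case $n=1$ is Theorem~\ref{thm: weight one}. The cases $n=0$ and $k\geq n+d$ follow from Proposition~\ref{prop: top}. The remaining ones follow from Lemma~\ref{lem: trivial}.
\end{proof}

\section{Varieties with the same Hodge structures}\label{section: twins}

Fix an integer $r\geq1.$

\begin{defn}
A pair $(X,X')$ of connected quasi-projective varieties is a {\bf twin pair of type $(k,n)$} if
\begin{enumerate}
\item there is a homeomorphism $X'(\C)\to X(\C)$ that induces isomorphisms of mixed Hodge structures on all groups $H^j_B(-,\Q)$;
\item $\delta^{i,j}(M(X))=0$ for all $(i,j),$ and $\delta^{k,n}(M(X'))\geq r.$
\end{enumerate}
Twin pairs {\bf with compact supports} are defined in the same way, using $H^j_{c,B}$ and $M^c.$
\end{defn}

By Corollary~\ref{cor: motivic}, the vanishing in (2) needs checking only in exceptional bidegrees. These are $(2,2)$ and $(3,2)$ for surfaces, and $(4,2)$ for threefolds with compact supports. We construct a pair for each of them. We write $H^*_{\mathcal M}$ for motivic cohomology.

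\begin{lemma}\label{lem: residue}
Let $V$ be a smooth variety over a subfield $K\subset\C,$ and let $0\neq\alpha\in H^i_{\mathcal M}(V,\Q(j)).$ If $t_1,\dots,t_s\in\C$ are algebraically independent over $K,$ then $\alpha\cdot\{t_1,\dots,t_s\}$ is non-zero in $H^{i+s}_{\mathcal M}(V_\C,\Q(j+s)).$
\end{lemma}

\begin{proof}
Over $K':=K(t_1,\dots,t_s),$ the iterated residue of this class along $t_s=0,\dots,t_1=0$ is $\pm\alpha.$ So the class is non-zero over $K'.$ If it vanished over $\C,$ it would vanish on $V_{K'}\times_{K'}S$ for some smooth $K'$-variety $S.$ Restricting to a closed point of $S$ and taking the norm gives a contradiction.
\end{proof}

\begin{prop}\label{prop: affine}
There is a twin pair of type $(2,2)$ consisting of biholomorphic smooth affine surfaces.
\end{prop}

\begin{proof}
Let $E$ be an elliptic curve in Weierstrass form, with coordinates $x,y$ and origin $O,$ and put $C:=E\setminus\{O\}.$ Choose $\Z$-linearly independent points $P_1,\dots,P_r\in E(\C),$ and set
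$$f_i:=x-x(P_i),\qquad f:=f_1\cdots f_r,\qquad Z:=\{\pm P_1,\dots,\pm P_r\},\qquad C^\circ:=C\setminus Z.$$
The function $f$ has simple zeros on $Z$ and no other zeros on $C.$ Since $\mathrm{Pic}(C)=E(\C)$ and the $P_i$ are independent, the $f_i$ form a basis of $\mathcal O(C^\circ)^*/\C^*.$

Let $u$ be the coordinate on $\A^1.$ For $g\in\mathcal O(C)$ without zeros on $Z,$ put
$$\Gamma_g:=\{g+uf=0\}\subset C\times\A^1,\qquad X_g:=(C\times\A^1)\setminus\Gamma_g.$$
The projection identifies $\Gamma_g$ with $C^\circ.$ As $C\times\A^1$ has no cohomology above degree $1,$ the Gysin sequence gives isomorphisms of mixed Hodge structures
\begin{equation}\label{cohomology}
H^1_B(X_g,\Q)=H^1_B(C,\Q)\oplus\Q(-1),\qquad H^2_B(X_g,\Q)\cong H^1_B(C^\circ,\Q)(-1),
\end{equation}
and the higher groups vanish. The summand $\Q(-1)$ is spanned by the class of the unit $g+uf.$

Choose $\psi\in\mathcal O(C)$ with $e^\psi=g$ on $Z.$ Then $w:=(g-e^\psi)/f$ is holomorphic on $C.$ The biholomorphic map
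$$\theta(z,u):=\big(z,\,e^{-\psi(z)}(u+w(z))\big)$$
of $C\times\A^1$ satisfies $\theta^*(1+uf)=e^{-\psi}(g+uf).$ So it maps $X_g$ onto $X_1$ and $\Gamma_g$ onto $\Gamma_1,$ and it commutes with the projections to $C.$ The function $e^{-\psi}$ has trivial class in $H^1_B.$ Hence $\theta$ respects (\ref{cohomology}), and it induces isomorphisms of mixed Hodge structures.

Now consider the motivic Gysin sequence
$$H^2_{\mathcal M}(X_g,\Q(2))\longrightarrow\mathcal O(C^\circ)^*\otimes\Q\xrightarrow{\ \gamma\ }H^3_{\mathcal M}(C\times\A^1,\Q(2))=H^3_{\mathcal M}(C,\Q(2)).$$
Its first arrow is compatible with the second isomorphism in (\ref{cohomology}). The Hodge classes of $H^1_B(C^\circ,\Q(1))$ form the group $(\mathcal O(C^\circ)^*/\C^*)\otimes\Q.$ So $\delta^{2,2}(M(X_g))$ is the codimension of $\ker\gamma+\C^*\otimes\Q$ in $\mathcal O(C^\circ)^*\otimes\Q.$

We compute $\gamma$ in the Gersten complex of $\mathcal K_2$ on $C\times\A^1.$ For $\varphi\in\mathcal O(C^\circ)^*,$ the tame symbol of $\{\varphi,g+uf\}$ is $\varphi$ along $\Gamma_g,$ it is $g(z)^{-v_z(\varphi)}$ along $\{z\}\times\A^1$ for $z\in Z,$ and it is trivial elsewhere. Therefore, up to a global sign,
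\begin{equation}\label{gamma}
\gamma(\varphi)=\sum_{z\in Z}v_z(\varphi)\,[z]\cdot\{g(z)\}.
\end{equation}
For $g=1$ we get $\gamma=0,$ so $\delta^{2,2}(M(X_1))=0.$ Also $\delta^{3,2}(M(X_1))=0,$ as $H^3_B(X_1,\Q)=0.$

Finally, let $K\subset\C$ be a countable field over which $E$ and the $P_i$ are defined, and let $t\in\C$ be transcendental over $K.$ Choose $g$ with $g(P_i)=t$ and $g(-P_i)=1$ for all $i.$ By (\ref{gamma}), $\gamma$ kills the constants and sends $\prod f_i^{a_i}$ to $(\sum a_i[P_i])\cdot\{t\}.$ By Lemma~\ref{lem: residue}, this is non-zero unless all $a_i$ vanish. Hence $\delta^{2,2}(M(X_g))=r,$ and $(X_1,X_g)$ is the required pair.
\end{proof}

Here $H^2_B(X_g,\Z)$ has rank $2r+2.$ By Proposition~\ref{prop: Bockstein}, the torsion subgroup of $H^3_L(-,\Z(2))$ is $(\Q/\Z)^{r+2}$ for $X_1$ and $(\Q/\Z)^{2r+2}$ for $X_g.$

\begin{prop}[{cf. \cite[Corollary 9.11 and Appendix A]{Ja}}]\label{prop: quartic}
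There is a twin pair of smooth surfaces of type $(3,2),$ and a twin pair with compact supports of smooth threefolds of type $(4,2).$
\end{prop}

\begin{proof}
Let $S\subset\PP^3$ be the Fermat quartic and $h$ the hyperplane class. If $\zeta^4=-1,$ the plane $x_0=\zeta x_1$ cuts $S$ in four concurrent lines. All points of these lines have the same class $o\in CH_0(S),$ and $h^2=4o$ on $S.$ Let $T_0$ be a set of $r+1$ points on these lines.

Since $p_g(S)>0,$ the space $CH_0(S)\otimes\Q$ is not spanned by finitely many points (\cite{Mu}, \cite{BS}). So there is a set $T_1$ of $r+1$ points whose classes, together with $o,$ are linearly independent. Below, $T$ denotes any set of $r+1$ points of $S.$

\emph{The surfaces.} We have $H^j_B(S\setminus T,\Q)=H^j_B(S,\Q)$ for $j\leq2.$ The only other non-zero group is
$$H^3_B(S\setminus T,\Q)=\ker\big(\Q^T\xrightarrow{\deg}\Q\big)(-2).$$
A diffeomorphism of $S$ that is isotopic to the identity and carries $T_1$ to $T_0$ therefore induces isomorphisms of mixed Hodge structures. As $H^2_B$ is pure of weight $2,$ we have $\delta^{2,2}=0.$ The Gysin sequence
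$$H^3_{\mathcal M}(S\setminus T,\Q(2))\longrightarrow\Q^T\longrightarrow CH_0(S)\otimes\Q$$
shows that $\delta^{3,2}(M(S\setminus T))$ is the dimension of the span of the classes $[p]-[p']$ with $p,p'\in T.$ It is $0$ for $T_0$ and $r$ for $T_1.$

\emph{The threefolds.} Let $Y_T$ be the blow-up of $\PP^3$ along $T,$ let $S_T$ be the strict transform of $S,$ and put $U_T:=Y_T\setminus S_T.$ By the exact sequence of the pair $(Y_T,S_T),$ the non-zero groups $H^j_{c,B}(U_T,\Q)$ are
$$H^3_c=H^2_B(S,\Q)/\Q h,\qquad H^4_c=\ker\big(H^4_B(Y_T,\Q)\to H^4_B(S_T,\Q)\big)\cong\Q(-2)^{r+1},\qquad H^6_c=\Q(-3).$$
The pairs $(Y_T,S_T)$ form a smooth proper family over the connected space of configurations of $r+1$ points on $S.$ By Ehresmann's theorem, a path from $T_1$ to $T_0$ gives a diffeomorphism of pairs. It is compatible with the pullbacks from $H^2_B(S,\Q),$ so it induces isomorphisms of mixed Hodge structures on $H^*_{c,B}.$

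There is an exact sequence
$$H^{4,2}(M^c(U_T))\longrightarrow CH^2(Y_T)\otimes\Q\longrightarrow CH_0(S_T)\otimes\Q=CH_0(S)\otimes\Q.$$
The middle group equals $H^4_B(Y_T,\Q(2)).$ It has a basis consisting of $h^2$ and one line in the exceptional plane over each $p\in T.$ These classes map to $4o$ and $[p].$ So $1+\delta^{4,2}(M^c(U_T))$ is the dimension of the span of $o$ and the $[p].$ Thus $\delta^{4,2}$ is $0$ for $T_0$ and $r+1$ for $T_1.$
\end{proof}

\begin{prop}\label{prop: twins}
If $(k,n)$ is exceptional in dimension $d,$ there is a twin pair of dimension $d$ and type $(k,n),$ with or without compact supports accordingly. It can be taken smooth in the case of compact supports, and also in the case without supports if $k<2n.$
\end{prop}

\begin{proof}
Let $\Theta$ be the nodal cubic, obtained from $\PP^1$ by identifying $0$ and $\infty.$ We have
\begin{align*}
M(\Gm)&=\Q\oplus\Q(1)[1], & M^{(c)}(\PP^1)&=\Q\oplus\Q(1)[2],\\
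M^c(\Gm)&=\Q[1]\oplus\Q(1)[2], & M(\Theta)&=\Q\oplus\Q[1]\oplus\Q(1)[2].
\end{align*}
Let $V$ be a product of these curves, and suppose that $\Q(a)[b]$ is a summand of $M^{(c)}(V).$ By the K\"unneth formula and (\ref{shift}), multiplication by $V$ turns a twin pair of type $(k_0,n_0)$ into one of type $(k_0+b,n_0+a).$ We apply this to the pairs of Propositions~\ref{prop: affine} and~\ref{prop: quartic} as follows.
$$\begin{array}{l|l|c|l}
\text{supports} & \text{range} & (k_0,n_0) & V\\ \hline
\text{none} & k=n & (2,2) & \Gm^{n-2}\times(\PP^1)^{d-n}\\
\text{none} & n<k<2n & (3,2) & \Gm^{2n-1-k}\times(\PP^1)^{k-n-1}\times(\PP^1)^{d-n}\\
\text{none} & 2n\leq k<n+d & (3,2) & \Theta^{k-2n+1}\times(\PP^1)^{n-2}\times(\PP^1)^{n+d-1-k}\\
\text{compact} & 2n\leq k<n+d & (4,2) & \Gm^{k-2n}\times(\PP^1)^{n-2}\times(\PP^1)^{n+d-1-k}
\end{array}$$
In each row the product has dimension $d,$ and $M^{(c)}(V)$ has the summand $\Q(n-2)[k-k_0].$ The last factor of $V$ only adjusts the dimension.
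\end{proof}

\section{Torsion part of cycle maps: the exact range}\label{section: torsion}

\begin{thm}\label{thm: Hodge}
Put $k=m-1.$
\begin{enumerate}
\item If $(k,n)$ is not exceptional in dimension $d,$ then for every $X$ of dimension at most $d,$
$$H_{(c),L}^m(X,\Z(n))_{tor}\cong H^{k}_{(c),B}(X,\Q/\Z(n))\big/\big(Hdg_{(c)}^{k,n}(X)\otimes\Q/\Z\big),$$
and the kernel of $cl^\DB_{(c),L}$ on torsion is $\big(\Phi^{k,n}_{(c)}(X)/Hdg^{k,n}_{(c)}(X)\big)\otimes\Q/\Z.$
\item If $(k,n)$ is exceptional in dimension $d,$ then for every $r\geq1$ there are connected quasi-projective varieties $X$ and $X'$ of dimension $d$ and a homeomorphism between them inducing isomorphisms of mixed Hodge structures on $H^*_{(c),B},$ such that
$$H^m_{(c),L}(X',\Z(n))_{tor}\cong H^m_{(c),L}(X,\Z(n))_{tor}\oplus(\Q/\Z)^s\quad\text{for some }s\geq r.$$
They can be taken smooth in the case of compact supports, and also in the case without supports if $m\leq2n.$
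\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition~\ref{prop: Bockstein} together with Corollary~\ref{cor: motivic}. For (2), take the pair of Proposition~\ref{prop: twins}. The homeomorphism identifies the integral cohomology groups and their subgroups $Hdg^{k,n}_{(c)}.$ The subgroup $A^{k,n}_{(c)}$ is all of $Hdg^{k,n}_{(c)}$ for $X,$ and has corank $s\geq r$ in it for $X'.$ Now apply Proposition~\ref{prop: Bockstein}.
\end{proof}

The torsion subgroups in (2) have finite corank, so they are not isomorphic.

\begin{thm}[{cf. \cite[Theorem 6.5 and Corollary 6.7]{Ko}}]\label{thm: range}
The following are equivalent.
\begin{itemize}
\item[(a)] $cl^\DB_{(c),L}$ is an isomorphism on torsion in bidegree $(m,n)$ for all $X$ of dimension at most $d.$
\item[(b)] The same holds for all smooth connected quasi-projective $X$ of dimension $d.$
\item[(c)] With compact supports: $m\leq2n,$ or $n\geq d,$ or $m>2d+1,$ or $(m,n)\in\{(1,0),(3,1)\}.$

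Without supports: $m\leq n,$ or $n>d,$ or $m>2d+1,$ or $(m,n)\in\{(1,0),(2,1),(2d+1,d)\}.$
\end{itemize}
In {\rm (a)} and {\rm (b)}, we may replace $cl^\DB_{(c),L}$ by $AJ^{m,n}_{(c),L},$ or replace the condition by the equality $A^{m-1,n}_{(c)}(X)=\Phi^{m-1,n}_{(c)}(X).$ Whenever the condition fails for some $X,$ the kernel contains $\Q/\Z.$
\end{thm}

\begin{proof}
Put $k=m-1.$ The last two sentences follow from Proposition~\ref{prop: Bockstein}. So we only have to decide when $A=\Phi$ in bidegree $(k,n).$ Clearly (a) implies (b).

Assume (c). Lemma~\ref{lem: trivial} gives $A=\Phi,$ except when $(k,n)$ is $(0,0)$ or $(2d,d),$ or is $(2,1)$ with compact supports, or is $(1,1)$ without supports. In these cases the weights of $H^k_{(c),B}(X,\Q)$ are at most $2n,$ so $\Phi=Hdg.$ None of these bidegrees is exceptional, so $Hdg=A$ by Corollary~\ref{cor: motivic}. This proves (a).

Suppose that (c) fails with compact supports. Then $n<d,$ $2n\leq k\leq2d$ and $(k,n)\neq(0,0),(2,1).$ If $k>2n,$ take $X=E\times\PP^{d-1}$ for an elliptic curve $E.$ The group $H^k_B(X,\C)$ is non-zero, pure of weight $k,$ and equal to $F^{\lfloor k/2\rfloor}\subset F^n.$ So $\Phi\neq Hdg.$ If $k=2n,$ then $n\geq2$ and $k<n+d.$ The bidegree is exceptional, and Proposition~\ref{prop: twins} provides a smooth $X'$ with $Hdg\neq A.$

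Suppose that (c) fails without supports. Then $k\leq2d$ and $n\leq p:=\min\{k,d\},$ and $(k,n)$ is none of $(0,0),$ $(1,1),$ $(2d,d).$ If $n<p,$ take
$$X=\Gm^{2p-k}\times(\PP^1)^{k-p}\times\A^{d-p}.$$
Then $H^k_B(X,\Q)=\Q(-p),$ so $\Phi\neq Hdg.$ If $n=p,$ then $n\leq k\leq2n.$ The equality $k=2n$ would give $(0,0)$ or $(2d,d).$ So $k<2n,$ and $n\geq2$ because $(k,n)\neq(1,1).$ The bidegree is exceptional, and Proposition~\ref{prop: twins} again provides a smooth $X'$ with $Hdg\neq A.$

Thus (b) implies (c).
\end{proof}

\begin{rem}\label{rem: limits}
{\rm The range with compact supports is also exact among projective varieties. Only the case $k=2n$ with $2\leq n<d$ needs a new example. Glue two copies of $Y_{T_1}$ along $S_{T_1}.$ The result retracts onto one copy, so its motive is $M(Y_{T_1})\oplus M^c(U_{T_1}).$ Now multiply by $(\PP^1)^{d-3}.$

For varieties that are both smooth and projective, Proposition~\ref{prop: Bockstein} shows that injectivity on torsion in bidegree $(2n+1,n)$ is equivalent to the Hodge conjecture in codimension $n$ (cf. \cite{RS}). We do not decide this case. Nor do we decide whether Corollary~\ref{cor: motivic} extends to the exceptional bidegrees for varieties defined over $\overline\Q,$ as the conjectures in \cite{Ja} predict.}
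\end{rem}

\section{Abel-Jacobi maps revisited}\label{section: AJ}

The preceding results also determine when the Abel-Jacobi map is bijective on the whole homological part.

\begin{cor}\label{cor: AJ}
Let $m\geq1.$ The map $AJ^{m,n}_{(c),L}$ is bijective for all $X$ of dimension at most $d$ if and only if
$$(m,n)\in\{(1,0),(1,1),(2,1),(2d+1,d)\}\quad\text{or}\quad m>\max\{n+d,2d+1\}.$$
In these cases, apart from $(1,1)$ and $(2,1),$ its source and target vanish.
\end{cor}

\begin{proof}
Suppose first that $m>n+d.$ The source is torsion by Proposition~\ref{prop: top}, and the target is zero by (\ref{types}). So Theorem~\ref{thm: range} applies. For such $m,$ its condition (c) says that $m>2d+1$ or $(m,n)=(2d+1,d).$

Suppose next that $m\leq n+d$ and $n\leq1.$ The cases $(1,1)$ and $(2,1)$ are covered by Theorem~\ref{thm: weight one}. For $(1,0),$ the target is zero. The source is torsion by Proposition~\ref{prop: top}(1), hence zero by Theorem~\ref{thm: range}. In the other cases, Theorem~\ref{thm: range} shows that injectivity fails, except for $(3,1)$ with compact supports and $d\geq2.$ In that case take a projective K3 surface. By Theorem~\ref{thm: weight one}, the image of $AJ$ is countable, whereas the target is not.

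Finally, suppose that $m\leq n+d$ and $n\geq2.$ If $m=1,$ take $X=\Spec\C.$ By Beilinson's rigidity theorem \cite{Be}, the regulator $H^1_{\mathcal M}(\C,\Q(n))\to\C/\Q(n)$ has the same image as its restriction to $H^1_{\mathcal M}(\overline\Q,\Q(n)).$ This image is countable, so $AJ$ is not surjective.

If $2\leq m\leq n,$ then $H^m_\DB(\Spec\C,\Z(n))=0.$ On the other hand, $H^1_{\mathcal M}(\overline\Q,\Q(j))\neq0$ for every $j\geq1$ \cite{Bo}. So $H^m_{\mathcal M}(\C,\Q(n))\neq0$ by Lemma~\ref{lem: residue}, and the kernel of $cl^\DB_L$ contains an element of infinite order.

Such an element propagates from a proper $X$ in degree $i$ to $X\times\Theta$ in degree $i+1.$ Indeed, the normalization of $\Theta$ gives an exact sequence
$$H^i(X\times\PP^1)\oplus H^i(X)\longrightarrow H^i(X)^{\oplus2}\xrightarrow{\ \partial\ }H^{i+1}(X\times\Theta)$$
in Lichtenbaum and in Deligne-Beilinson cohomology, compatibly with the cycle maps. In rational Lichtenbaum cohomology the first arrow has the diagonal as its image. So $\alpha\mapsto\partial(\alpha,0)$ is rationally injective. Hence $AJ$ is not injective on $\Theta^{m-n}$ for $n<m\leq n+d.$
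\end{proof}

For $m\leq0$ and $n\geq1,$ the bijectivity of $AJ$ amounts to the Beilinson-Soul\'e vanishing conjecture, which we leave aside.

\end{document}
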